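\documentclass[draftclsnofoot,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\mincut}{\textrm{min-cut}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\Ex}{\mathbb{E}}
\tikzstyle{vertex}=[draw,circle,fill=gray!30,minimum size=6pt,inner sep=0pt]

\begin{document}
\title{The Max-Flow Min-Cut Gap of Linear Functions in Network Function Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
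The general upper bounds on the capacity of a network for computing a function are cut-set bounds. They are tight on every network for the identity function and for the algebraic sum, but little is known about how loose they can be. We answer this question, up to a polynomial, for every linear target function $f$ over a finite field. Let $\Gamma(f)$ be the supremum over all networks of the ratio of the cut-set bound to the computing capacity. Let $\tau(f)$ be the least $t$ such that the sources split into one set of rank at most $t$ and $t$ independent sets. We prove that $\frac17\tau(f)^{1/48}\le\Gamma(f)\le2\tau(f)$. Thus an approximate max-flow min-cut theorem holds exactly for the linear functions that are made of boundedly many sums and identity functions. The upper bound is optimal up to a factor $O(\log^2\tau)$. With $s$ sources, the largest gap lies between $\frac56s^{0.1}$ and $2\lceil\sqrt s\rceil$, so all the known cut-set bounds can exceed the capacity by a polynomial factor. The converses hold for nonlinear codes, and also when a vanishing error is allowed. They come from a new upper bound, valid for all networks and target functions, that runs a code on several inputs at once.
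\end{abstract}

\section{Introduction}

In network function computation, several source nodes of a directed acyclic network hold the arguments of a \emph{target function}, and a single sink node must learn its value without error. The links have unit capacity, and the nodes may perform arbitrary block coding. The \emph{computing capacity} is the largest number of function values that can be delivered per use of the network.

Cut-set bounds on this capacity were proposed in \cite{AFKZ11,KK12}. Huang, Tan, Yang and Guang \cite{HTYG18} showed that those bounds fail for some functions, and proved one that is always valid. Guang, Yeung, Yang and Li \cite{GYYL19} strengthened it by partitioning the cut sets, and theirs is the best general bound known. For two target functions there is a max-flow min-cut theorem, meaning that the cut-set bound is the capacity of every network. They are the identity function \cite{LL04} and the algebraic sum \cite{KEHM04}.

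The linear functions $f(x)=xT$ lie between these two cases, and much of the later work concerns them \cite{AF14,GYYL19,GSZ25,XG26}. The cut condition is sufficient for some of them and not for others \cite{AF14,GYYL19}. Guang, Sun and Zhang \cite{GSZ25} found networks with three sources on which even the bound of \cite{GYYL19} is not tight. In these examples the gap is a small constant factor. The general guarantees are far weaker: computing the outputs one at a time loses a factor $\mathrm{rank}(T)$, and routing loses a factor $s$, the number of sources (cf.\ \cite{AFKZ13}). To our knowledge, it has remained open whether the cut-set bound determines the capacity for linear functions within a universal constant.

We show that it does not, and we identify the functions for which it does. Our main result (Theorem~\ref{thm:main}) states that, for every linear function, the worst-case gap is polynomially equivalent to the number of sums and identity functions needed to build that function. So the two classical cases account for every approximate max-flow min-cut theorem for linear functions. We also obtain the following.
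\begin{itemize}
\item For every linear function and every network, the capacity is at least the cut-set bound divided by $2\lceil\sqrt s\rceil$ (Corollary~\ref{cor:s}).
\item There is an explicit three-layer network with $6^d$ sources whose cut-set bound is $1$ and whose capacity is exactly $(5/6)^d$ (Example~\ref{ex:power}).
\item If the rows of $T$ form $t$ bases of a space of large dimension, then time-sharing among $t$ routing schemes is optimal in the worst case, up to a factor $O(\log^2t)$ (Theorem~\ref{thm:near}).
\end{itemize}

The converses rest on a new general upper bound (Theorem~\ref{thm:copy}), which contains that of \cite{HTYG18}. The idea of applying a cut argument to several copies of a network is not new. It appears in generalized cut-set bounds for interference networks \cite{SA14,KA15} and in the inflation technique of causal inference \cite{WSF19}. Our smallest example is the reverse of a three-receiver broadcast problem, for which inequalities beyond the cut-set bound are known \cite{Tian11,SLC15}. Products were used to amplify gaps in network coding in \cite{BKL11}. The new steps here are a counting argument that is multiplicative under products for nonlinear codes, and test networks into which every linear function can be placed.

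\section{Looseness of the Previous Bounds}

In this section, we fix the model, recall the known bounds, and give a small example of what they miss. We write $[m]=\{1,\ldots,m\}$.

\subsection{Function-Computing Network Codes}

We use the model of \cite{HTYG18}. A network $\mN$ is a finite directed acyclic multigraph with source nodes $\sigma_1,\ldots,\sigma_s$ and a sink node $\rho$. The source nodes have no incoming edges, and every node has a path to $\rho$. We identify the set $S$ of source nodes with $[s]$. The target function is a map $f:\mA^s\to\mO$ between finite sets.

In a $(k,n)$ network code, $\sigma_i$ holds a vector $x_i\in\mA^k$, and every edge carries a vector in $\mA^n$. This vector is an arbitrary function of $x_i$ if the edge leaves $\sigma_i$. Otherwise it is an arbitrary function of the vectors that enter the tail of the edge. The code \emph{computes} $f$ if, for all inputs, the vectors entering $\rho$ determine the $k$ values obtained by applying $f$ componentwise. The computing capacity $\mC(\mN,f)$ is the supremum of $k/n$ over such codes.

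A \emph{linear} target function has $\mA=\Fq$ and $f(x)=xT=\sum_ix_iT_i$, where $T$ is a matrix over $\Fq$ with nonzero rows $T_1,\ldots,T_s$. For $I\subseteq S$, let $\rk(I)$ be the rank of the rows $T_i$, $i\in I$. We call $I$ \emph{independent} if $\rk(I)=|I|$.

\subsection{Cut Sets}

For an edge set $C$, let $I_C$ be the set of sources all of whose paths to $\rho$ meet $C$. Then $C$ is a \emph{cut set} if $I_C\ne\emptyset$, and a \emph{global} cut set if $I_C=S$. Let $K_e$ be the set of sources with a path (possibly empty) to the tail of an edge $e$. Put $K_C=\bigcup_{e\in C}K_e$ and $J_C=K_C\setminus I_C$. Every code has two elementary properties \cite[Appendix~A]{HTYG18}:
\begin{enumerate}
\item[(P1)] the vector on $e$ depends only on the inputs of the sources in $K_e$;
\item[(P2)] the vectors on a global cut set determine the output of the sink.
\end{enumerate}

For a linear function, the bounds of \cite{AFKZ11} and \cite{HTYG18} coincide, and they read
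\begin{equation}\label{eq:mincut}
\mC(\mN,f)\le\mincut(\mN,f)=\min_{C:\,I_C\ne\emptyset}\frac{|C|}{\rk(I_C)}.
\end{equation}

\begin{definition}
The \emph{gap} of a linear function $f$ is
\[
\Gamma(f)=\sup_{\mN}\frac{\mincut(\mN,f)}{\mC(\mN,f)},
\]
where $\mN$ ranges over all networks with source set $S$.
\end{definition}

For linear functions, the bound of \cite{GYYL19} has the following form (see \cite[Theorem~2]{XG26}). In \eqref{eq:mincut}, the denominator is replaced by the maximum of
\begin{equation}\label{eq:strong}
\rk(I_C)+\sum_{a}\rk(I_{C_a})-\rk\Big(\bigcup_aI_{C_a}\Big)
\end{equation}
over certain partitions $\{C_a\}$ of $C$ into cut sets. Put $\mu=\mincut(\mN,f)$. Then $\rk(I_C)\le|C|/\mu$ and $\rk(I_{C_a})\le|C_a|/\mu$, so \eqref{eq:strong} is at most $2|C|/\mu$. Hence the bound of \cite{GYYL19} is at least $\mu/2$. Every lower bound on the gap in this paper therefore applies to it as well, with a loss of a factor $2$.

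All our converses use \emph{three-layer networks}. Such a network has relay nodes $v_j$, each with a nonempty set $\Sigma_j\subseteq S$ and a positive integer capacity $c_j$. There are $c_j$ parallel edges from each source in $\Sigma_j$ to $v_j$, and $c_j$ parallel edges from $v_j$ to $\rho$. We say that $v_j$ \emph{hears} the sources in $\Sigma_j$. Let
\[
\kappa(I)=\sum_{j:\,\Sigma_j\cap I\ne\emptyset}c_j .
\]
If $v_j$ hears a source in $I_C$, then $C$ contains all the edges from that source to $v_j$, or all the edges from $v_j$ to $\rho$. So $\kappa(I)$ is the least size of an edge set that separates $I$ from $\rho$, and
\begin{equation}\label{eq:three}
\mincut(\mN,f)=\min_{\emptyset\ne I\subseteq S}\frac{\kappa(I)}{\rk(I)}.
\end{equation}

\subsection{What the Cut Sets Miss}

\begin{example}\label{ex:base}
The network $\mN_1$ in Fig.~\ref{fig:1} has six sources $\sigma_{ua}$, where $u,a\in[3]$ and $u\ne a$. The sink wants the three sums $\sum_{a\ne u}x_{ua}$, $u\in[3]$. For $a\in[3]$, the relay $v_a$ hears the two sources with second index $a$. The relay $v_*$ hears all six sources. All capacities are $1$.

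If exactly $j\ge1$ of the relays $v_1,v_2,v_3$ hear a source in $I$, then $\kappa(I)=j+1$. Moreover, $\rk(I)\le2$ when $j=1$, and $\rk(I)\le3$ always. By \eqref{eq:three}, the cut-set bound is $1$.

Now run a $(k,n)$ code twice. In the first run, replace the inputs heard by $v_2$ with zero. In the second, do so for the inputs heard by $v_1$. The two outputs are
\[
(x_{13},\;x_{21}+x_{23},\;x_{31})\quad\text{and}\quad(x_{12}+x_{13},\;x_{23},\;x_{32}),
\]
and together they determine all six inputs. On the other hand, $v_1$ and $v_2$ each send a constant in one of the runs, and $v_3$ sends the same vector in both. So the sink receives only five vectors that carry information, two of them from $v_*$. Hence $6k\le5n$, and the capacity is at most $5/6$.
\end{example}

\begin{figure}
\centering
\begin{tikzpicture}
\node[vertex,label=left:$v_1$] (v1) at (-4,-2) {};
\node[vertex,label=left:$v_2$] (v2) at (-1.3,-2) {};
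\node[vertex,label=right:$v_*$] (vs) at (1.3,-2) {};
\node[vertex,label=right:$v_3$] (v3) at (4,-2) {};
\node[vertex,label=below:$\rho$] (r) at (0,-3.3) {};
\foreach \x/\u/\a in {-4.7/2/1,-3.3/3/1,-0.7/1/2,0.7/3/2,3.3/1/3,4.7/2/3}{
  \node[vertex,label=above:$\sigma_{\u\a}$] (s\u\a) at (\x,0) {};
  \draw[->,>=latex] (s\u\a) -- (v\a);
  \draw[->,>=latex] (s\u\a) -- (vs);}
\foreach \v in {v1,v2,v3,vs}{\draw[->,>=latex] (\v) -- (r);}
\end{tikzpicture}
\caption{Network $\mN_1$. The sink computes $x_{12}+x_{13}$, $x_{21}+x_{23}$ and $x_{31}+x_{32}$.}
\label{fig:1}
\end{figure}

A cut-set bound charges each edge once. In the example, the edge leaving $v_*$ is charged twice, while the edge leaving $v_3$ is charged once and is used in both runs.

\section{General Multi-Copy Bound}

We now turn this argument into a bound for arbitrary networks and arbitrary target functions.

\subsection{Copy Arrays}

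\begin{definition}
A \emph{copy array} $M$ is a finite matrix whose columns are indexed by $S$, and each of whose entries is an element of $\mA$ or a variable. A variable may occur more than once.

When the variables take values in $\mA$, applying $f$ to each row gives a list of outputs. Let $W_{M,f}$ be the number of different lists obtained in this way. For $K\subseteq S$, restrict the rows of $M$ to the columns in $K$. Let $p_M(K)$ be the number of distinct restricted rows that contain a variable.
\end{definition}

\subsection{Upper Bound}

\begin{theorem}\label{thm:copy}
For any network $\mN$, target function $f$, global cut set $C$ and copy array $M$ with $W_{M,f}>1$,
\[
\mC(\mN,f)\le\frac{\sum_{e\in C}p_M(K_e)}{\log_{|\mA|}W_{M,f}}.
\]
\end{theorem}
\begin{IEEEproof}
Fix a $(k,n)$ code that computes $f$. Assign a vector in $\mA^k$ to each variable, and read a constant $a$ as the vector $(a,\ldots,a)$. Each row of $M$ then specifies an input, and we run the code on all of these inputs.

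By (P1), two rows that agree on $K_e$ put the same vector on $e$. A row with no variable in $K_e$ puts on $e$ a vector that does not depend on the assignment. So the vectors on $C$ in all the runs jointly take at most $|\mA|^{n\sum_{e\in C}p_M(K_e)}$ values as the assignment varies. By (P2), they determine the outputs of all the runs. Since $f$ acts componentwise, these outputs jointly take exactly $W_{M,f}^k$ values. Comparing the two counts proves the theorem.
\end{IEEEproof}

The bound of \cite[Theorem~1]{HTYG18} is a special case. Given a cut set $C$ and $c\in\mA^{J_C}$, take one row $(y,c,d)$ for each $d\in\mA^{S\setminus K_C}$, where $y$ is a tuple of distinct variables indexed by $I_C$. Enlarge $C$ to a global cut set by adding the outgoing edges of all sources outside $I_C$. Then $p_M(K_e)\le1$ on $C$, and $p_M(K_e)=0$ on the added edges. Moreover, $W_{M,f}$ is the number of $(I_C,J_C,c)$-equivalence classes defined there.

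\subsection{Linear Target Functions}

For linear functions we need only one variable per source. A \emph{pattern} is a vector in $\{0,1\}^m$, also regarded as a vector over $\Fq$. For an indexed family $\{b_i\}$ of patterns and a set $\Sigma$ of indices, let $p(\Sigma)$ be the number of distinct nonzero vectors among
\[
\big(b_i(\omega):i\in\Sigma\big),\qquad\omega\in[m].
\]

\begin{lemma}\label{lem:linear}
Let $f$ be linear. Give each source $i$ a pattern $b_i$, and suppose that the vectors $b_i\otimes T_i$, $i\in S$, span a space of dimension $D\ge1$.
\begin{enumerate}
\item Every three-layer network satisfies $\mC(\mN,f)\le\frac1D\sum_jc_j\,p(\Sigma_j)$.
\item If nonempty sets $\Sigma_j\subseteq S$ and positive \emph{real} numbers $c_j$ satisfy $\kappa(I)\ge\rk(I)$ for all $I\subseteq S$, then $\Gamma(f)\ge D/\sum_jc_j\,p(\Sigma_j)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let entry $(\omega,i)$ of $M$ be a variable $y_i$ if $b_i(\omega)=1$, and the constant $0$ otherwise. The list of outputs is $\sum_iy_i\,b_i\otimes T_i$, so $W_{M,f}=q^D$. Theorem~\ref{thm:copy}, applied to the edges entering $\rho$, gives 1).

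For 2), take the three-layer network with capacities $\lceil Nc_j\rceil$. By \eqref{eq:three}, its cut-set bound is at least $N$. Apply 1) and let $N\to\infty$.
\end{IEEEproof}

The following patterns are used twice in the paper. Let
\[
\beta_1=(1,0),\qquad\beta_2=(0,1),\qquad\beta_3=(1,1).
\]
Any two of them form a basis of $\Fq^2$. For $a\in[3]^d$, put
\begin{equation}\label{eq:beta}
\beta_a=\beta_{a_1}\otimes\cdots\otimes\beta_{a_d}\in\{0,1\}^{2^d}.
\end{equation}
Let $\mU$ be the family of two-element subsets of $[3]$, and let $\mQ=\{\{1\},\{2\},\{3\},[3]\}$. We regard members of $\mU^d$ and $\mQ^d$ as product subsets of $[3]^d$. For $Q\in\mQ^d$, let $F(Q)=\{\nu:Q_\nu=[3]\}$.

For every $U\in\mU^d$, the patterns $\beta_a$, $a\in U$, form a basis. For every $Q\in\mQ^d$, the patterns $\beta_a$, $a\in Q$, satisfy
\begin{equation}\label{eq:pQ}
p(Q)\le2^{|F(Q)|}.
\end{equation}
To see this, index the coordinates by $\omega\in[2]^d$. If $\beta_{a_\nu}(\omega_\nu)=0$ for some $\nu$ with $Q_\nu=\{a_\nu\}$, then $(\beta_a(\omega):a\in Q)$ is zero. Otherwise this vector depends only on the $\omega_\nu$ with $\nu\in F(Q)$.

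\begin{example}\label{ex:power}
Take one source $(U,a)$ for each $U\in\mU^d$ and $a\in U$, so that $s=6^d$. We call $a$ the \emph{position} of the source. The target function $f_d$ consists of the $3^d$ sums $\sum_{a\in U}x_{U,a}$. The three-layer network $\mN_d$ has a relay of capacity $1$ for each $Q\in\mQ^d$, which hears the sources whose positions lie in $Q$. The case $d=1$ is Example~\ref{ex:base}. We claim that
\[
\mincut(\mN_d,f_d)=1\quad\text{and}\quad\mC(\mN_d,f_d)=(5/6)^d.
\]

\emph{The cut-set bound.} Let $A$ be the set of positions of the sources in $I$. For $0\le\nu\le d$, let $n_\nu$ be the number of members of $\mQ^\nu\times\mU^{d-\nu}$ that meet $A$. Every subset of $[3]$ meets at least as many members of $\mQ$ as of $\mU$. Applying this with all factors but the $\nu$th fixed gives $n_\nu\ge n_{\nu-1}$. Hence $\kappa(I)=n_d\ge n_0\ge\rk(I)$. Equality holds when $I$ consists of all the sources at one position.

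\emph{The converse.} Give the source $(U,a)$ the pattern $\beta_a$. Each sum contributes a basis of patterns, so $D=3^d2^d$. By \eqref{eq:pQ}, $\sum_Qp(Q)\le(3+2)^d$. Lemma~\ref{lem:linear} gives $\mC(\mN_d,f_d)\le(5/6)^d$.

\emph{A matching code.} Index $k=5^d$ instances by $j\in[5]^d$. Instance $j$ is handled by the relays $Q$ with $F(Q)=\{\nu:j_\nu\le2\}$, and these sets $Q$ partition $[3]^d$. For every $U$ that meets $Q$, the relay sends the partial sum over $U\cap Q$. The sink adds the partial sums. A relay with $|F(Q)|=\ell$ handles $2^\ell3^{d-\ell}$ instances and meets $3^\ell2^{d-\ell}$ sets $U$. So it sends $n=6^d$ symbols, which also suffices for the edges leaving the sources.
\end{example}

\section{The Gap of a Linear Function}

In this section, we determine $\Gamma(f)$ up to a polynomial for every linear function $f$.

\subsection{Decomposition Number}

\begin{definition}
The \emph{decomposition number} $\tau(f)$ is the least positive integer $t$ for which $S$ has a partition $S_0,S_1,\ldots,S_t$, with empty parts allowed, such that $\rk(S_0)\le t$ and $S_1,\ldots,S_t$ are independent.
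\end{definition}

Thus $f$ can be obtained from $\tau(f)$ scalar linear combinations of the inputs in $S_0$, together with the identity functions of $\tau(f)$ independent sets.

\begin{example}\label{ex:tau}
The identity function and the algebraic sum have $\tau=1$. If $T$ is an $s\times r$ matrix in which any $r$ rows are independent, then $\tau=\min\{r,\lceil s/(r+1)\rceil\}$. If $f$ consists of $r$ sums over disjoint sets of $t\le r$ sources each, then $\tau=t$.
\end{example}

We will use two theorems of Edmonds \cite{Ed65a,Ed65b}. A set $X\subseteq S$ is a union of $t$ independent sets if and only if $|J|\le t\,\rk(J)$ for all $J\subseteq X$. It contains $t$ disjoint bases of its span if and only if $|X\setminus J|\ge t(\rk(X)-\rk(J))$ for all $J\subseteq X$. They give the obstruction to a small decomposition number.

\begin{lemma}\label{lem:bases}
If $\tau(f)>t\ge1$, then $S$ contains $t$ disjoint sets whose rows are bases of one and the same subspace, of dimension $r>t$. Consequently, $\tau(f)\le\lceil\sqrt s\rceil$.
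\end{lemma}
\begin{IEEEproof}
Let $S_0\subseteq S$ maximize $|J|-t\,\rk(J)$, and put $r=\rk(S_0)$. For $J\subseteq S\setminus S_0$, maximality gives
\[
|J|\le t\big(\rk(S_0\cup J)-r\big)\le t\,\rk(J).
\]
So $S\setminus S_0$ is a union of $t$ independent sets. Since $\tau(f)>t$, we must have $r>t$. For $J\subseteq S_0$, maximality gives $|S_0\setminus J|\ge t(r-\rk(J))$. So $S_0$ contains $t$ disjoint bases of its span.

If $\tau(f)\ge2$, taking $t=\tau(f)-1$ gives $s\ge tr>(\tau(f)-1)^2$, which is the last claim.
\end{IEEEproof}

\subsection{Approximate Max-Flow Min-Cut Theorem}

\begin{theorem}\label{thm:main}
Every linear function $f$ over a finite field satisfies
\[
\tfrac17\,\tau(f)^{1/48}\le\Gamma(f)\le2\,\tau(f).
\]
In particular, for any class of linear functions, the cut-set bound is within a constant factor of the computing capacity on all networks if and only if $\tau$ is bounded on the class.
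\end{theorem}

We prove the upper bound here and the lower bound in Appendix~\ref{app:main}.

\begin{IEEEproof}[Proof of the upper bound]
We use the two classical results \cite{LL04,KEHM04}, which are also in \cite{AFKZ11}. The capacity for the identity function is $\min_C|C|/|I_C|$, and the capacity for the algebraic sum is $\min_C|C|$. Both minima are over the cut sets.

Let $\mu=\mincut(\mN,f)$ and $t=\tau(f)$, and let $S_0,\ldots,S_t$ be a partition as in the definition. For $j\ge1$, every cut set satisfies $|C|\ge\mu\,\rk(I_C)\ge\mu|I_C\cap S_j|$. So the inputs in $S_j$ can be delivered to the sink at any rate below $\mu$, with the other sources silent.

Since $T$ has no zero row, every cut set also satisfies $|C|\ge\mu$. So any scalar linear combination of the inputs can be computed at any rate below $\mu$. At most $t$ such combinations determine $\sum_{i\in S_0}x_iT_i$. Time-sharing among these at most $2t$ tasks gives $\mC(\mN,f)\ge\mu/(2t)$.
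\end{IEEEproof}

For instance, suppose that $T$ is an $s\times r$ matrix in which any $r$ rows are independent, as is the case for almost all matrices over a large field. By Example~\ref{ex:tau}, the gap is bounded if and only if $\min\{r,s/r\}$ is bounded.

\subsection{Tightness}

\subsubsection{Dependence on the Decomposition Number}
When the rank is large, the lower bound can be raised almost to the upper bound. The proof is in Appendix~\ref{app:near}.

\begin{theorem}\label{thm:near}
Suppose that $S$ contains $t\ge3$ disjoint sets whose rows are bases of one subspace of dimension $r\ge2^t$. Then
\[
\Gamma(f)\ge\frac{t}{216\ln^2t}.
\]
\end{theorem}

If these bases exhaust $S$, then routing them one after another gives $\Gamma(f)\le t$. So on the worst network, no code improves on this scheme by more than a factor $O(\log^2t)$. The last function in Example~\ref{ex:tau} has this form with $\tau=t$. Hence the upper bound in Theorem~\ref{thm:main} is optimal, as a function of $\tau$, up to a factor $O(\log^2\tau)$.

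\subsubsection{Dependence on the Number of Sources}

\begin{corollary}\label{cor:s}
For every finite field and every $s$, the largest gap of a linear function of $s$ sources satisfies
\[
\tfrac56\,s^{0.1}\le\max_f\Gamma(f)\le2\lceil\sqrt s\rceil .
\]
\end{corollary}
\begin{IEEEproof}
The upper bound follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:bases}. For the lower bound, take Example~\ref{ex:power} with $d=\lfloor\log_6s\rfloor$. Add $s-6^d$ sources whose inputs are new outputs, each with the zero pattern and its own relay of capacity $1$. Lemma~\ref{lem:linear} gives a gap of at least $(6/5)^d$. This is at least $\frac56s^{0.1}$, because $\log_6(6/5)>0.1$.
\end{IEEEproof}

\section{Further Comments}

\emph{Other cut-based bounds.} The polynomial gap cannot be removed by a better formula in the cut values. Let $\mN_d'$ be the three-layer network that has one relay of capacity $1$ for each sum of $f_d$, hearing the sources of that sum. Its capacity is $1$. For every $I$, its cut value is $\rk(I)$, which is no larger than the cut value in $\mN_d$. So any upper bound that is a nondecreasing function of the cut values is at least $1$ on $\mN_d$.

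\emph{Vanishing error.} All the results on $\Gamma$ remain true if the inputs are independent and uniform, and the error probability $\epsilon$ is only required to vanish as $k\to\infty$. It suffices to check Lemma~\ref{lem:linear}. In its proof, replace the zeros in column $i$ by one fresh uniform vector $x_i'$. Every run then has a uniform input, so all $m$ runs are correct with probability at least $1-m\epsilon$. Fix values of the $x_i'$ for which this still holds. The list of correct outputs is uniform on a set of size $q^{kD}$. Hence $q^{n\sum_jc_jp(\Sigma_j)}\ge(1-m\epsilon)q^{kD}$, which gives the same bound.

\emph{Broadcast networks.} Reversing a linear code turns our problem into one with a single source and many receivers. There, an unbounded but slowly growing gap is implicit in symmetrical multilevel diversity coding \cite{YZ99}. Reversal gives no information about nonlinear codes, whereas our converses cover them.

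\emph{What remains open.} We have not determined the exact exponent in Corollary~\ref{cor:s}, nor the best exponent in the lower bound of Theorem~\ref{thm:main}. Also, although Theorem~\ref{thm:copy} applies to every target function, our characterization covers only linear ones. We do not know whether the gap of the binary maximum function is bounded independently of $s$.

\appendices

\section{Proof of the Lower Bound in Theorem~\ref{thm:main}}
\label{app:main}

Example~\ref{ex:power} depends on the special form of $f_d$. For a general function we know only what Lemma~\ref{lem:bases} provides. We therefore build networks in which the cut condition holds however the sources are placed, and then choose the placement greedily.

\begin{definition}
A \emph{test system} of order $m$ consists of a finite set $P$ of positions, a pattern $b_a\in\{0,1\}^m$ for each $a\in P$, and a finite indexed family of sets $Q\subseteq P$ with weights $w(Q)>0$. These must satisfy two conditions.
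\begin{enumerate}
\item[(T1)] The patterns of any set of more than $\frac23|P|$ positions span a space of dimension at least $\frac23m$ over $\Fq$.
\item[(T2)] For every $A\subseteq P$,
\[
\sum_{Q:\,Q\cap A\ne\emptyset}w(Q)\ge\min\Big\{1,\frac{m|A|}{|P|}\Big\}.
\]
\end{enumerate}
The \emph{cost} of the system is $\gamma=\sum_Qw(Q)p(Q)$.
\end{definition}

\begin{lemma}\label{lem:test}
Consider a test system of order $m$ and cost $\gamma$. Suppose that $S$ contains $m$ disjoint sets whose rows are bases of one subspace of dimension $r$, where $rm\ge|P|$. Then $\Gamma(f)\ge m/(6\gamma)$.
\end{lemma}
\begin{IEEEproof}
Let $L=\lceil rm/|P|\rceil$, so that $rm/|P|\le L\le2rm/|P|$. We place sources from the $m$ bases at positions, one at a time, with at most $L$ sources per position. A source placed at $a$ receives the pattern $b_a$. We keep the vectors $b_a\otimes T_i$ of the placed sources linearly independent.

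Suppose that $u<rm/3$ sources have been placed. At most $u/L<|P|/3$ positions are full. By (T1), the patterns of the other positions span a space of dimension at least $2m/3$. One of the $m$ bases has fewer than $r/3$ placed sources, so the rows of its unplaced sources span a space of dimension greater than $2r/3$. The tensor products of these patterns with these rows span a space of dimension greater than $4rm/9>u$. One of these products is therefore independent of the $u$ vectors chosen so far, and we can place one more source.

In this way at least $rm/3$ sources are placed. Give all other sources of $S$ the zero pattern. Then $D\ge rm/3$ in Lemma~\ref{lem:linear}.

Next we choose the relays. For each $Q$, take a relay of capacity $2r\,w(Q)$ that hears the set $\Sigma_Q$ of sources placed in $Q$; omit it if $\Sigma_Q$ is empty. Each unplaced source gets its own relay of capacity $1$.

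Let $I\subseteq S$. Let $I'$ be the set of placed sources in $I$, and let $A$ be the set of their positions. By (T2),
\[
\rk(I')\le\min\{r,L|A|\}\le2r\min\Big\{1,\frac{m|A|}{|P|}\Big\}\le\kappa(I').
\]
Hence $\kappa(I)=\kappa(I')+|I\setminus I'|\ge\rk(I)$.

Finally, $p(\Sigma_Q)\le p(Q)$, and $p=0$ for the relays of the unplaced sources. Lemma~\ref{lem:linear} gives $\Gamma(f)\ge(rm/3)/(2r\gamma)$.
\end{IEEEproof}

We need a test system whose size is polynomial in its order, and whose cost is polynomially smaller than its order. The induction below is of a kind familiar from inequalities on discrete cubes (cf.\ \cite{KT17}).

\begin{lemma}\label{lem:ternary}
For every $d\ge0$, there is a test system of order $2^d$ with $3^d$ positions and cost at most $\big(\sqrt{2/3}\,(1+\sqrt2)\big)^d$.
\end{lemma}
\begin{IEEEproof}
Take $P=[3]^d$, the patterns $\beta_a$ of \eqref{eq:beta}, and the sets $Q\in\mQ^d$.

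A uniformly random $U\in\mU^d$ contains each position with probability $(2/3)^d$. So if $|A|>\frac23\,3^d$, then $|U\cap A|>\frac23\,2^d$ for some $U$. The patterns on $U$ are independent, which proves (T1).

For (T2), we first show that all $y_1,y_2,y_3\ge0$ satisfy
\begin{equation}\label{eq:norm}
(\sqrt2-1)(y_1+y_2+y_3)+(2-\sqrt2)\max_jy_j\ge\sqrt{y_1^2+y_2^2+y_3^2}.
\end{equation}
By symmetry, assume $y_1\ge y_2\ge y_3$. On this cone the left side is linear and the right side is a norm. So it suffices to check the generators $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$. There \eqref{eq:norm} reads $1\ge1$, $\sqrt2\ge\sqrt2$ and $2\sqrt2-1\ge\sqrt3$.

For $Q\in\mQ^d$ and $A\subseteq[3]^d$, put
\[
v(Q)=(2-\sqrt2)^{|F(Q)|}(\sqrt2-1)^{d-|F(Q)|},\qquad\phi_d(A)=\sum_{Q:\,Q\cap A\ne\emptyset}v(Q).
\]
We claim that $\phi_d(A)\ge\sqrt{|A|}$. This is clear for $d=0$. For $d\ge1$, let $A_1,A_2,A_3\subseteq[3]^{d-1}$ be the slices of $A$ along the last coordinate. Splitting the sum according to the last factor of $Q$ gives
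\[
\phi_d(A)=(\sqrt2-1)\sum_{j=1}^3\phi_{d-1}(A_j)+(2-\sqrt2)\,\phi_{d-1}(A_1\cup A_2\cup A_3).
\]
The induction hypothesis and \eqref{eq:norm} with $y_j=\sqrt{|A_j|}$ prove the claim.

Now let $w(Q)=(2/3)^{d/2}v(Q)$. The left side of (T2) is at least $\sqrt{m|A|/|P|}$, and $\sqrt x\ge\min\{1,x\}$ for all $x\ge0$. So (T2) holds. By \eqref{eq:pQ}, the cost is at most
\[
(2/3)^{d/2}\big(3(\sqrt2-1)+2(2-\sqrt2)\big)^d=(2/3)^{d/2}(1+\sqrt2)^d.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Write $\tau=\tau(f)$. Since $\Gamma(f)\ge1$, we may assume $\tau\ge2$. Choose $d$ with $2^d\le\tau-1<2^{d+1}$, so that $2^d\ge\tau/2$. By Lemma~\ref{lem:bases}, $S$ contains $2^d$ disjoint bases of a subspace of dimension $r>2^d$. In particular, $r2^d\ge3^d$. Lemmas~\ref{lem:test} and~\ref{lem:ternary} give
\[
\Gamma(f)\ge\frac16\left(\frac{\sqrt6}{1+\sqrt2}\right)^d.
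\]
Since $\sqrt6/(1+\sqrt2)>1.0146>2^{1/48}$, the right side is at least $\frac16(\tau/2)^{1/48}\ge\frac17\tau^{1/48}$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:near}}
\label{app:near}

For $\eta\in[-1,1]$, call two random vectors in $\{0,1\}^m$ \emph{$\eta$-correlated} if their $m$ pairs of coordinates are independent, and each pair consists of two uniform bits that agree with probability $(1+\eta)/2$. If $A\subseteq\{0,1\}^m$ has density $\delta$, then two such vectors $a,a'$ satisfy
\begin{equation}\label{eq:sse}
\Pr[a\in A,\ a'\in A]\le\delta^{2/(1+|\eta|)}.
\end{equation}
For $\eta\ge0$, this is the small-set expansion theorem \cite[Section~9.5]{OD14}, a consequence of Bonami's hypercontractive inequality. The case $\eta<0$ follows, because the left side is a polynomial in $\eta$ whose coefficients are sums of squared Fourier coefficients.

\begin{lemma}\label{lem:cube}
For every $m\ge3$, there is a test system of order $m$ with $2^m$ positions and cost at most $36\ln^2m$.
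\end{lemma}
\begin{IEEEproof}
Take $P=\{0,1\}^m$ and $b_a=a$. A subspace of $\Fq^m$ of dimension $j$ projects injectively onto some $j$ coordinates, so it contains at most $2^j$ patterns. Hence more than $2^{m-1}$ patterns span $\Fq^m$, which proves (T1).

Let $h=\lceil2\ln^2m\rceil\le3\ln^2m$. For each map $\pi:[m]\to[h]$ and each $z\in P$, take the set
\[
Q_{\pi,z}=\big\{z\oplus(\theta\circ\pi):\theta\in\{0,1\}^h\big\},
\]
where $\oplus$ is addition modulo $2$. Give all pairs $(\pi,z)$ the same weight, with total weight $6$. The vector $(a(\omega):a\in Q_{\pi,z})$ depends on $\omega$ only through $\pi(\omega)$ and $z(\omega)$. So $p(Q_{\pi,z})\le2h$, and the cost is at most $12h\le36\ln^2m$.

It remains to prove (T2). Let $A\subseteq P$ have density $\delta>0$. Choose $\pi$, $z$, $\theta$ and $\theta'$ uniformly and independently, and let
\[
X=\Pr\big[z\oplus(\theta\circ\pi)\in A\;\big|\;\pi,z\big].
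\]
Then $\Ex X=\delta$, and $X>0$ exactly when $Q_{\pi,z}$ meets $A$. Given $\theta$ and $\theta'$, the vectors $z\oplus(\theta\circ\pi)$ and $z\oplus(\theta'\circ\pi)$ are $\eta$-correlated, with
\[
\eta=\frac1h\sum_{j=1}^h(-1)^{\theta_j+\theta_j'}.
\]
Put $\lambda=2|\eta|/(1+|\eta|)$. Since $0\le\lambda\le\min\{1,2|\eta|\}$, we have
\[
\delta^{-\lambda}=m^\lambda(\delta m)^{-\lambda}\le\frac{m^{2|\eta|}}{\min\{1,\delta m\}}.
\]
As $\eta$ is an average of $h$ independent uniform signs,
\[
\Ex\,m^{2|\eta|}\le2\,\Ex\,e^{2\eta\ln m}=2\Big(\cosh\frac{2\ln m}{h}\Big)^h\le2e^{2\ln^2m/h}\le2e<6.
\]
Together with \eqref{eq:sse}, these bounds give
\[
\Ex X^2\le\delta^2\,\Ex\,\delta^{-\lambda}\le\frac{6\delta^2}{\min\{1,\delta m\}}.
\]
By the Cauchy--Schwarz inequality, $\Pr[X>0]\ge(\Ex X)^2/\Ex X^2\ge\frac16\min\{1,\delta m\}$. The total weight is $6$, so (T2) follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:near}]
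Apply Lemma~\ref{lem:test} to the system of Lemma~\ref{lem:cube} with $m=t$. The condition $rm\ge|P|$ holds because $r\ge2^t$. We obtain $\Gamma(f)\ge t/(6\cdot36\ln^2t)$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{AFKZ11}
R.~Appuswamy, M.~Franceschetti, N.~Karamchandani, and K.~Zeger, ``Network coding for computing: Cut-set bounds,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2, 2011.

\bibitem{KK12}
H.~Kowshik and P.~R. Kumar, ``Optimal function computation in directed and undirected graphs,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~6, 2012.

\bibitem{HTYG18}
C.~Huang, Z.~Tan, S.~Yang, and X.~Guang, ``Comments on cut-set bounds on network function computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~9, 2018. arXiv:1501.01084.

\bibitem{GYYL19}
X.~Guang, R.~W. Yeung, S.~Yang, and C.~Li, ``Improved upper bound on the network function computing capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~6, 2019. arXiv:1710.02252.

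\bibitem{LL04}
A.~Rasala Lehman and E.~Lehman, ``Complexity classification of network information flow problems,'' in \emph{Proc. ACM-SIAM SODA}, 2004.

\bibitem{KEHM04}
R.~Koetter, M.~Effros, T.~Ho, and M.~M\'edard, ``Network codes as codes on graphs,'' in \emph{Proc. CISS}, 2004.

\bibitem{AF14}
R.~Appuswamy and M.~Franceschetti, ``Computing linear functions by linear coding over networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014. arXiv:1102.4825.

\bibitem{GSZ25}
X.~Guang, X.~Sun, and R.~Zhang, ``Distributed source coding for compressing vector-linear functions,'' arXiv:2508.02996, 2025.

\bibitem{XG26}
M.~Xu and G.~Ge, ``Linear network codes for vector-linear network function computation over three-layer networks,'' arXiv:2608.01566, 2026.

\bibitem{AFKZ13}
R.~Appuswamy, M.~Franceschetti, N.~Karamchandani, and K.~Zeger, ``Linear codes, target function classes, and network computing capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013.

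\bibitem{SA14}
I.~Shomorony and A.~S. Avestimehr, ``A generalized cut-set bound for deterministic multi-flow networks and its applications,'' arXiv:1404.4995, 2014.

\bibitem{KA15}
M.~Kiamari and A.~S. Avestimehr, ``Are generalized cut-set bounds tight for the deterministic interference channel?'' arXiv:1510.03951, 2015.

\bibitem{WSF19}
E.~Wolfe, R.~W. Spekkens, and T.~Fritz, ``The inflation technique for causal inference with latent variables,'' \emph{J. Causal Inference}, vol.~7, no.~2, 2019.

\bibitem{Tian11}
C.~Tian, ``Latent capacity region: A case study on symmetric broadcast with common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011.

\bibitem{SLC15}
A.~Salimi, T.~Liu, and S.~Cui, ``Generalized cut-set bounds for broadcast networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~6, 2015. arXiv:1301.5334.

\bibitem{BKL11}
A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' in \emph{Proc. IEEE FOCS}, 2011.

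\bibitem{Ed65a}
J.~Edmonds, ``Minimum partition of a matroid into independent subsets,'' \emph{J. Res. Nat. Bur. Standards}, vol.~69B, 1965.

\bibitem{Ed65b}
J.~Edmonds, ``Lehman's switching game and a theorem of Tutte and Nash-Williams,'' \emph{J. Res. Nat. Bur. Standards}, vol.~69B, 1965.

\bibitem{YZ99}
R.~W. Yeung and Z.~Zhang, ``On symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~2, 1999.

\bibitem{KT17}
D.~Kane and T.~Tao, ``A bound on partitioning clusters,'' \emph{Electron. J. Combin.}, vol.~24, no.~2, 2017.

\bibitem{OD14}
R.~O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\end{thebibliography}
\end{document}
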